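# Homogeneous conformally flat Lorentzian manifolds and Lorentzian Lie groups of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the locally homogeneous conformally flat Lorentzian manifolds of every dimension $n\ge3$. This is the Lorentzian counterpart of the theorem of Takagi and Alekseevskii–Kimel'fel'd. There are six families. The last one is built from rational normal curves over $\mathbb R$, $\mathbb C$ and $\mathbb H$. Its number of parameters grows linearly with $n$, and we find its isometry classes. The proof produces an invariant isotropic subspace and then uses the fact that its screen is Euclidean. The same method gives all Lie groups of dimension at least four with a left-invariant Lorentzian metric of nonzero constant curvature, which settles two cases left open by Boucetta.

## 1. Introduction

A pseudo-Riemannian manifold is *conformally flat* if its metric is locally a positive multiple of a flat one. It is *locally homogeneous* if its local Killing fields span every tangent space. Our manifolds are connected and of dimension $n\ge3$. The curvature of a conformally flat metric is determined by its *Schouten operator*
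$$\mathcal S=\frac1{n-2}\Big(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}\mathrm{Id}\Big).$$

The Riemannian classification is due to Takagi [17] and to Alekseevskii and Kimel'fel'd [1]. A homogeneous conformally flat Riemannian manifold is locally homothetic to $\mathbb R^n$ or to a product $S^j\times H^{n-j}$ with $0\le j\le n$.

In Lorentzian signature $\mathcal S$ need not be diagonalizable, and the problem is much harder. Honda and Tsukada solved it in dimension three [12]. In higher dimensions they determined the possible algebraic forms of $\mathcal S$, settled some of the resulting cases, including the diagonalizable one, and constructed non-diagonalizable examples [13]. Calvaruso and Zaeim treated dimension four [8]. To our knowledge, no complete list is known for any $n\ge5$.

Even for Lie groups of constant curvature, studied since Nomizu [15] and Barnet [3], the picture is incomplete. Boucetta recently described the flat ones [5]. For nonzero curvature he obtained a classification in dimension at most four and several general families [6]. He left open the perfect Lie algebras with trivial center and the nonperfect Lie algebras with Lorentzian derived ideal. This leads to the following question.

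*What are the homogeneous conformally flat Lorentzian manifolds of arbitrary dimension, and which Lorentzian Lie groups have nonzero constant curvature?*

To state the answer we need a definition. Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$, let $d\ge1$, and let $(\xi_0,\dots,\xi_d)$ be a basis of the right $\mathbb F$-space $\mathbb F^{d+1}$. Put
$$\xi(\theta)=\sum_{j=0}^d\xi_j\cos^{d-j}\theta\,\sin^j\theta,\qquad h(\theta,\theta')=\xi(\theta)^*\xi(\theta')\in\mathbb F .$$
We call $\xi$ *admissible* if $h(0,0)=1$, the values of $h$ generate the real algebra $\mathbb F$, and for some imaginary $\beta\in\mathbb F$
$$h(\theta+t,\theta'+t)=e^{t\beta}h(\theta,\theta')e^{-t\beta}\qquad\text{for all }\theta,\theta',t.\tag{1}$$
Proposition 4.7 solves these conditions explicitly. Let $r\ge1$, let $E_0$ be a Euclidean space, and write $y=(y_0,Y)\in E_0\oplus\mathrm{Mat}_{(d+1)\times r}(\mathbb F)$. We denote by $M_6(\xi,r)$ the metric
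$$\frac{2\,d\theta\,dv-|y|^2d\theta^2+|dy|^2}{|\xi(\theta)^*Y|^2},\qquad \xi(\theta)^*Y\neq0 .\tag{2}$$

**Theorem 1.1.**

1. *A Lorentzian manifold of dimension $n\ge3$ is conformally flat and locally homogeneous if and only if it is locally homothetic to one of the models $M_1,\dots,M_6$ of Table 1.*
2. *The Schouten operator of $M_6(\xi,r)$ has a Jordan block of size three, and $M_6(\xi,r)$ is not locally homothetic to a model of the other five families.*
3. *Two models $M_6(\xi,r)$ and $M_6(\xi',r')$ of the same dimension are locally homothetic if and only if $(\mathbb F,d,r)=(\mathbb F',d',r')$ and $h'(\theta,\theta')=\sigma\big(h(\epsilon\theta,\epsilon\theta')\big)$ for some $\sigma\in\mathrm{Aut}_{\mathbb R}(\mathbb F)$ and $\epsilon=\pm1$.*

We claim no novelty for the first five families, nor for those members of the sixth that occur among the examples of [8, 13]. The contribution is the general family (2), its isometry classes, and the proof that the list is complete.

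**Theorem 1.2.** *A Lie group of dimension $n\ge4$ with a left-invariant Lorentzian metric has constant curvature $k=\pm1$ if and only if its metric Lie algebra is isomorphic to one of the models $\mathfrak g_1,\dots,\mathfrak g_4$ of Table 2. In particular, it is solvable. The metric is geodesically complete exactly for $\mathfrak g_4$, which exists if and only if $k=-1$ and $n$ is odd.*

The strategy is that of [5]. There, a flat Lorentzian Lie algebra is shown to preserve a timelike vector or a null line. The remaining equations are then solved on a Euclidean screen, where skew-symmetric operators have no nonzero real eigenvalue. We apply this idea to the representation of the Killing algebra on $\mathbb R^{2,n}$, where the main case is an invariant null *plane*. Two further ingredients are the list of irreducible subgroups of $SO(2,n)$ from [9] and Kronecker's theory of matrix pencils, which produces the curve $\xi$.

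Section 2 contains the preliminaries and three key lemmas. Section 3 reduces the problem to four cases. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. Section 6 treats the Kundt property and low dimensions, Section 7 concludes, and Section 8 contains the tables.

## 2. Preliminaries

### 2.1. The light cone model

Let $V=\mathbb R^{2,n}$, with two negative directions, and let $C$ be its cone of nonzero null vectors. We recall a classical construction [7]. A hypersurface $M\subset C$ transverse to the rays inherits a conformally flat Lorentzian metric. Locally $M=\{\Phi=1\}$, where $\Phi>0$ is homogeneous of degree one.

If $M_0$ is another such hypersurface, with metric $g_0$, radial projection identifies the metric of $M$ with $\Phi^{-2}g_0$. For a null vector $e\neq 0$, the hypersurface $\{\langle e,x\rangle=1\}$ is Minkowski space. So every conformally flat Lorentzian metric arises locally in this way. By Liouville's theorem, local isometries between such hypersurfaces are restrictions of elements of $O(V)$, and local Killing fields are restrictions of elements of $\mathfrak{so}(V)$.

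Fix $x\in M$; all statements about $M$ are local near $x$. The Killing algebra is $\mathfrak g=\{X\in\mathfrak{so}(V):X\Phi=0\}$, and local homogeneity means $\mathfrak gx=T_xM$.

The algebra $\mathfrak g$ need not be algebraic, so we work with its normalizer $\mathfrak a$ in $\mathfrak{so}(V)$, which is. For $X\in\mathfrak a$, the function $X\Phi/\Phi$ is $\mathfrak g$-invariant and homogeneous of degree zero, hence constant. Thus
$$X\Phi=\chi(X)\Phi\quad(X\in\mathfrak a),\qquad [\mathfrak a,\mathfrak a]\subset\ker\chi=\mathfrak g,\qquad \mathfrak ax+\mathbb Rx=x^\perp.\tag{3}$$

An $\mathfrak a$-invariant homogeneous polynomial is constant on $M$. If this constant is zero, the polynomial vanishes on an open subset of $C$, and so is divisible by $\langle x,x\rangle$.

### 2.2. Algebraic subalgebras

Let $\mathfrak a\subset\mathfrak{so}(V)$ be algebraic. We use the following standard facts [14].

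- The algebra $\mathfrak a$ contains the elliptic, hyperbolic (real diagonalizable) and nilpotent parts of each of its elements.
- One has $\mathfrak a=\mathfrak r\ltimes\mathfrak n$. Here $\mathfrak n$ is the largest ideal consisting of nilpotent endomorphisms, and $\mathfrak r$ is algebraic and acts completely reducibly.
- If $\mathfrak r$ preserves an isotropic subspace $U$, it preserves a splitting $V=U\oplus E\oplus U'$ with $U'$ isotropic and $E=(U\oplus U')^\perp$.

**Theorem 2.1** ([9, 10]). *The only connected irreducible subgroup of $SO(1,n)$, $n\ge2$, is $SO_0(1,n)$. For $n\ge3$, a connected irreducible subgroup of $SO(2,n)$ is conjugate to one of the following:*

- *$SO_0(2,n)$;*
- *$U(1,n/2)$, $SU(1,n/2)$ or $S^1\cdot SO_0(1,n/2)$, with $n$ even;*
- *the irreducible $SO_0(1,2)\subset SO(2,3)$, with $n=3$.*

### 2.3. The stabilizer of a null plane

Let $U$ be a totally isotropic plane. Write $V=Q^*\oplus E\oplus Q$, where $U=Q^*$ and $E$ is Euclidean of dimension $m=n-2$. For $x=(p,y,q)$ we have $\langle x,x\rangle=2p(q)+|y|^2$. Let $(\varepsilon_1,\varepsilon_2)$ be a basis of $Q$, with coordinates $q_1,q_2$, and put $\omega=q_1\wedge q_2$.

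The stabilizer of $U$ in $\mathfrak{so}(V)$ consists of the elements
$$X=(a,B,w,s)\in\mathfrak{gl}(Q)\oplus\mathfrak{so}(E)\oplus\mathrm{Hom}(Q,E)\oplus\mathbb R,$$
acting by
$$X(p,y,q)=\big(-p\circ a-\langle y,w\,\cdot\rangle+s\,\omega(q,\cdot),\ By+wq,\ aq\big).$$
The last two summands form a Heisenberg ideal, whose center we denote by $\mathfrak z$. The brackets are
$$[(a,B),(w,s)]=(Bw-wa,\,-s\operatorname{tr}a),\qquad [w,w']=\langle w\varepsilon_1,w'\varepsilon_2\rangle-\langle w'\varepsilon_1,w\varepsilon_2\rangle\in\mathfrak z .\tag{4}$$
Over $q\ne0$, the fibers of the map $C\to E\oplus Q$ are the orbits of $\mathfrak z$.

Let $\gamma(u)$ be a curve in $Q$ with $\gamma,\gamma'$ independent and $\gamma''=\kappa(u)\gamma$. In the coordinates $u$, $y$ and $v=p(\gamma')$, the hypersurface $\{q=\gamma(u)\}$ of $C$ has the metric
$$2\,du\,dv+\kappa(u)|y|^2du^2+|dy|^2.\tag{5}$$
The curve $\gamma=(u,1)$ gives the flat chart, and $\gamma=(\cos\theta,\sin\theta)$ gives the numerator of (2).

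Let $\mathfrak a$ be a subalgebra preserving $U$. We use the following notation:

- $\mathfrak l=a(\mathfrak a)$ is its image in $\mathfrak{gl}(Q)$;
- $\mathfrak n_0$ is its intersection with the Heisenberg ideal;
- $W$ is the projection of $\mathfrak n_0$ to $\mathrm{Hom}(Q,E)$;
- $N_q=(Wq)^\perp\subset E$.

By (4),
$$N_{e^{ta}q}=e^{tB}N_q\qquad\text{for all }(a,B,w,s)\in\mathfrak a.\tag{6}$$

If $\mathfrak a$ is algebraic, we choose the splitting so that $\mathfrak r\subset\mathfrak{gl}(Q)\oplus\mathfrak{so}(E)$, and we put $\mathfrak k=\mathfrak r\cap\mathfrak{so}(E)$. A hyperbolic or nilpotent element of $\mathfrak l$ lifts to an element of $\mathfrak a$ of the same kind. Since $E$ is Euclidean, *such a lift has $B=0$*.

### 2.4. Three key lemmas

**Lemma 2.1.** *Let $\mathfrak a$ be algebraic and preserve $U$, and suppose that $q$ lies on no $\mathfrak l$-invariant line. Then, for all $y\in E$,*
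$$\{By+wq:\ (a,B,w,s)\in\mathfrak a,\ aq=0\}=\mathfrak ky+Wq .$$

*Proof.* The space $a(\mathfrak r)\cap a(\mathfrak n)$ is an ideal of nilpotent elements in the completely reducible algebra $a(\mathfrak r)$, so it is zero. Hence the kernel of $\mathfrak a\to\mathfrak l$ is $\mathfrak k\oplus\mathfrak n_0$. It remains to show that every nonzero $a\in\mathfrak l$ with $aq=0$ has a lift with $B=0$ and $wq=0$.

If $\operatorname{tr}a\ne0$, then $a$ is hyperbolic. A hyperbolic lift has $B=0$. It induces on $E\oplus\mathbb Rq\subset V/U$ an operator that is both diagonalizable and nilpotent, so $wq=0$.

If $\operatorname{tr}a=0$, then $a$ is nilpotent with kernel $\mathbb Rq$. This line is not $\mathfrak l$-invariant, so $\mathfrak l\supset\mathfrak{sl}(Q)$ and $a(\mathfrak n)=0$. Thus $a$ has a nilpotent lift in $\mathfrak r$, and this lift is $(a,0,0,0)$. ∎

**Lemma 2.2.** *Let $\mathfrak a$ preserve $U$. Suppose that $Wq=E$ for some $q$ and that $[W,W]=0$. Then $W=\bigoplus_iE_i\otimes\ell_i$, where $E=\bigoplus_i E_i$ is an orthogonal decomposition into nonzero subspaces and the $\ell_i\in Q^*$ are pairwise non-proportional. For $(a,B,w,s)\in\mathfrak a$, the map $a$ preserves each $\ker\ell_i$ and $B$ preserves each $E_i$.*

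*Proof.* Take $\varepsilon_1=q$. If $w\in W$ and $w\varepsilon_1=0$, then (4) gives $w\varepsilon_2\perp W\varepsilon_1=E$, so $w=0$. Hence $W=\{w:w\varepsilon_2=Tw\varepsilon_1\}$ for some $T\in\mathrm{End}(E)$, and $T$ is symmetric by (4). Its eigenspaces give the decomposition.

The lines $\ker\ell_i$ are the finitely many directions $q'$ with $N_{q'}\ne0$, and there $N_{q'}=E_i$. The last assertion now follows from (6). ∎

The third lemma extends [5, Lemma 2.2].

**Lemma 2.3.** *Let $F\in\mathfrak{so}(E)$ and $A\in\mathrm{End}(E)$ satisfy $[F,A]=P(A)$ for a real polynomial $P$. Then the eigenvalues of $A$ are roots of $P$. If they are all real, then $[F,A]=P(A)=0$.*

*Proof.* For every polynomial $g$ we have $\operatorname{tr}(P(A)g(A))=\operatorname{tr}([F,A]g(A))=0$. This gives the first claim.

The operator $\mathrm{ad}_F$ acts on $\mathbb R[A]$ by $g(A)\mapsto g'(A)P(A)$. On the local factor of a real eigenvalue $\mu$, it is triangular in the basis $(A-\mu)^i$, with real diagonal entries $iP'(\mu)$. Since $\mathrm{ad}_F$ is skew-symmetric on the Euclidean space $\mathrm{End}(E)$, it vanishes on $\mathbb R[A]$. ∎

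## 3. A first step: reduction to four cases

For a null vector $e\ne0$, the elements $e\wedge t:x\mapsto\langle e,x\rangle t-\langle t,x\rangle e$, with $t\in e^\perp$, are the *translations* of the Minkowski chart $\{\langle e,x\rangle=1\}$.

Suppose that $\mathfrak ax+\mathbb Rx=x^\perp$ and that $\mathfrak a$ preserves a null plane. Then the component $q$ of $x$ is nonzero and $\mathfrak lq+\mathbb Rq=Q$. In particular, Lemma 2.1 applies.

**Proposition 3.1.** *Let $\mathfrak a\subset\mathfrak{so}(V)$ be algebraic, and let $x\in C$ satisfy $\mathfrak ax+\mathbb Rx=x^\perp$. Then one of the following holds.*

- **(I)** *$\mathfrak a$ is irreducible.*
- **(II)** *$\mathfrak a$ preserves a proper nonzero nondegenerate subspace.*
- **(III)** *$\mathfrak a$ preserves a null line $\mathbb Re$ and contains $e\wedge e^\perp$.*
- **(IV)** *$\mathfrak a$ preserves a null plane for which one of the following holds:*
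  - **(a)** *$\dim\mathfrak lq=1$;*
  - **(b)** *$\mathfrak lq=Q$, $Wq=E$ and $\mathfrak z\subset[\mathfrak a,\mathfrak a]$;*
  - **(c)** *$\mathfrak lq=Q$ and $Wq\ne E$.*

*Proof.* **Step 1: $\mathfrak n=0$.** Suppose that $V$ is reducible. An irreducible submodule is nondegenerate or isotropic. In the second case, the invariant splitting of Subsection 2.2 has $E\neq0$, because $n\ge3$. So (I) or (II) holds.

**Step 2: $\mathfrak a$ preserves a null line $\mathbb Re$ and $\mathfrak n$ consists of translations.** Choose an $\mathfrak r$-invariant splitting $V=\mathbb Re\oplus L\oplus\mathbb Rf$, and write $\mathfrak n=e\wedge T$ with $T\subset L$. Then $T$ is $\mathfrak r$-invariant.

If $T$ is nondegenerate, then $\mathbb Re\oplus T\oplus\mathbb Rf$ is $\mathfrak a$-invariant, and (II) or (III) holds.

If $T$ is degenerate, then $U=\mathbb Re\oplus(T\cap T^\perp)$ is an invariant null plane. It is annihilated by $\mathfrak n$, and $\mathfrak z\subset\mathfrak n$. So $\mathfrak l=a(\mathfrak r)$ is completely reducible and preserves a line, hence is diagonal. If $\mathfrak lq=Q$, then $\mathrm{Id}\in\mathfrak l$, and $\mathfrak z\subset[\mathfrak a,\mathfrak a]$ by (4). Thus (IV) holds.

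**Step 3: $\mathfrak a$ preserves a null plane.** Suppose that (a), (b) and (c) all fail. Then $\mathfrak lq=Q$, $Wq=E$ and $\mathfrak z\not\subset[\mathfrak a,\mathfrak a]$. In particular $[W,W]=0$, and Lemma 2.2 shows that $\mathfrak l$ preserves a line.

Assume first that $a(\mathfrak n)=0$. Then $\mathfrak l=a(\mathfrak r)$ is the full diagonal algebra in a suitable basis, and $(\mathrm{Id},0,0,0)\in\mathfrak r$. By (4), $\mathfrak z\not\subset\mathfrak a$ and
$$\mathfrak n=W=(E_1\otimes q_1)\oplus(E_2\otimes q_2),$$
where one $E_i$ may be zero. The nondegenerate subspace $\mathbb Rq_1\oplus E_1\oplus\mathbb R\varepsilon_1$ is invariant, so (II) holds.

Otherwise $a(\mathfrak n)=\mathbb R\nu$, with $\nu\varepsilon_1=0$ and $\nu\varepsilon_2=\varepsilon_1$ in a suitable basis. Lemma 2.2 gives $W=E\otimes q_2$. Take $(\nu,0,w,s)\in\mathfrak n$ and an element of $\mathfrak n_0$ projecting to $y\otimes q_2$. Their bracket is $\langle w\varepsilon_1,y\rangle\in\mathfrak z$, which must vanish. Hence $w\varepsilon_1=0$. This says that $\mathfrak n\subset e\wedge e^\perp$ for $e=q_2\in U$. The line $\mathbb Re$ is invariant, so Step 2 applies.

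**Step 4: $\mathfrak n\ne0$.** By Engel's theorem, $\mathfrak nV\cap(\mathfrak nV)^\perp$ is a nonzero invariant isotropic subspace. If it is a plane, Step 3 applies. Suppose that it is a line $\mathbb Re$.

If $\mathfrak n$ acts trivially on the Lorentzian space $e^\perp/\mathbb Re$, then it consists of translations, and Step 2 applies. If not, the same argument gives an invariant null line in $e^\perp/\mathbb Re$. Its inverse image is an invariant null plane, and Step 3 applies. ∎

## 4. Complete description: proof of Theorem 1.1

Let $M\subset C$ be locally homogeneous. We apply Proposition 3.1 to the normalizer $\mathfrak a$ of its Killing algebra and treat the cases in turn. We then study the family $M_6$.

### 4.1. The cases (I) and (II)

**Proposition 4.1.** *In case (I), $M$ is locally homothetic to $M_4$ or $M_5$. In case (II), it is locally homothetic to a model $M_1$.*

*Proof.* In case (II), write $V=V_1\oplus V_1^\perp$ and $x=x_1+x_2$. By Subsection 2.1, $M$ is open in
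$$\{\langle x_1,x_1\rangle=\rho,\ \langle x_2,x_2\rangle=-\rho\}$$
for some $\rho\ne0$. This is a product of two space forms of opposite curvatures, one of which may have dimension zero or one.

In case (I) we use Theorem 2.1. The groups $SO_0(2,n)$ and $SU(1,n/2)$ have open orbits in $C$. Since $[\mathfrak a,\mathfrak a]\subset\mathfrak g$, only the last two groups of the list can occur.

The group $S^1\cdot SO_0(1,n/2)$ acts on $\mathbb C^{1,n/2}$ and preserves $|x\cdot x|^2$, where the dot is the complex bilinear form. This gives $M_4$. After a change of phase, a point of $M_4$ is $x=x'+ix''$ with $x'\cdot x'=-x''\cdot x''=\frac12$ and $x'\cdot x''=0$. So $M_4$ is homogeneous by Witt's theorem.

The irreducible $SO_0(1,2)$ acts on binary quartics. The quadratic form is the invariant $I_2$, and the cubic invariant $I_3$ gives $M_5$. A quartic with $I_2=0$ and $I_3=1$ has negative discriminant, hence exactly two real roots. A substitution of determinant $\pm1$ brings it to the form $st\big(\alpha(s^2+t^2)+\alpha' st\big)$ with $\alpha>0$. The two equations then determine $\alpha$ and $\alpha'$. So $M_5$ is homogeneous. ∎

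### 4.2. The cases (III), (IVa) and (IVb)

**Proposition 4.2.** *In these cases $M$ is flat or locally isometric to a model $M_2$.*

*Proof.* We first show that either $M$ is flat, or $\mathfrak g$ preserves a null plane for which $\mathfrak gx$ projects onto a line of $Q$. In case (IVa) this is clear.

In case (IVb), choose $X=(a,B,w,s)\in\mathfrak a$ with $aq=q$. If $X'\in\mathfrak n_0$ projects to $w'$, the element $[X,X']\in\mathfrak g$ moves $y$ in the direction $(B-\mathrm{Id})w'q$. These vectors fill $E$, because $B-\mathrm{Id}$ is invertible. Also $\mathfrak z\subset\mathfrak g$. Hence $\mathfrak gx$ contains the $(n-1)$-dimensional tangent space of the fiber of $C\to Q$, and the claim follows.

In case (III), the point $x$ is not in $e^\perp$. By (3), $\Phi$ is a constant multiple of $\exp\langle b,\cdot\rangle$ on the Minkowski chart $L$, for some $b\in L$. If $b=0$, then $M$ is flat, so assume $b\neq0$. An element of $\mathfrak r$ with $Xe=\lambda e$ acts on the translations by $\lambda\,\mathrm{Id}+S$, where $S\in\mathfrak{so}(L)$. Since $\chi$ vanishes on brackets, $Sb=\lambda b$, and therefore $\lambda\langle b,b\rangle=0$.

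If $b$ were not null, then $\mathfrak ae=0$. The function $\langle e,x\rangle$ would be constant on $M$, forcing $b=0$. So $b$ is null. Then $U=\mathbb Re\oplus\mathbb Rb$ is invariant and $\Phi$ depends only on $q$. This proves the claim.

It follows that $M$ is open in the inverse image of a curve $e^{ta}q$ with $aq\notin\mathbb Rq$.

- If $\operatorname{tr}a=0$, then $\gamma(u)=e^{ua}q$ satisfies $\gamma''=-(\det a)\gamma$.
- Otherwise we normalize $\operatorname{tr}a=1$, and $\gamma(u)=u^aq$ satisfies $\gamma''=-(\det a)u^{-2}\gamma$.

By (5), after rescaling $u$ and $v$, the metric is flat or of type $M_2$. Conversely, each model $M_2$ arises from such an $a$. It is locally homogeneous under $(a,0,0,0)$ and the Heisenberg ideal. ∎

### 4.3. The case (IVc)

Let $c=\dim N_q\ge1$, and let $P_q$ be the orthogonal projection onto $N_q$. By (6), $\mathfrak k$ preserves $N_q$. So $\mathfrak ky+Wq$ is orthogonal to $P_qy$, and it equals $Wq$ if $P_qy=0$. In either case it is a proper subspace of $E$. Lemma 2.1 now gives
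$$\dim\mathfrak ax\le2+(m-1)+1=n.$$
Equality must hold, and this has three consequences.

- The hypersurface $M$ is open in an orbit of $\mathfrak a$, and is locally the inverse image of a hypersurface $\overline M\subset E\oplus Q$.
- The slice of $\overline M$ over $q$ has tangent space $\mathfrak ky+Wq$, which is a hyperplane of $E$.
- If $c\ge2$, then $P_qy\ne0$ and $\exp\mathfrak k$ has an open orbit in a sphere of $N_q$, so it is transitive on that sphere.

In particular, $N_q$ is an irreducible $\mathfrak k$-module for every value of $c$.

**Proposition 4.3.** *If $N_q=N$ is locally independent of $q$, then $M$ is locally homothetic to a model $M_1$ or $M_3$.*

*Proof.* Let $c\ge2$. The slices of $\overline M$ are pieces of cylinders $|P_qy|=\rho(q)$. The flows of $\mathfrak a$ map slices isometrically to slices, and $\mathfrak lq=Q$. So $\rho$ is constant. Since $N$ is a nondegenerate subspace of $V$, we get a model $M_1$.

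Let $c=1$, and let $y_1$ be the coordinate of $y$ along $N$. Then $\overline M$ is a graph $y_1=\varphi(q)$. Every $B$ preserves $N$, and hence annihilates it. So for each element of $\mathfrak a$ the function $d\varphi(aq)=(wq)_1$ is linear in $q$, and it vanishes for elements of $\mathfrak r$. If $a(\mathfrak n)=0$, then $\varphi$ is constant, and $M$ is open in an anti-de Sitter space.

Otherwise choose the basis so that $a(\mathfrak n)$ is spanned by the vector field $q_2\partial_1$, the algebra $a(\mathfrak r)$ is diagonal, and $q_2>0$. Integrating $q_2\partial_1\varphi=2\tau_1q_1+\tau_2q_2$ gives
$$\varphi=\tau_1q_1^2/q_2+\tau_2q_1+\psi(q_2).$$
Since $\mathfrak lq=Q$, the algebra $a(\mathfrak r)$ contains an element $\alpha_1q_1\partial_1+\alpha_2q_2\partial_2$ with $\alpha_2\neq0$. It annihilates $\varphi$. Hence $\psi$ is constant and $(2\alpha_1-\alpha_2)\tau_1=\alpha_1\tau_2=0$. Moreover $\psi\ne0$, since $M$ is transverse to the rays.

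If $\tau_1=0$, then $M$ is a hyperplane section with spacelike normal, which is again anti-de Sitter. If $\tau_1\ne0$, then $\tau_2=0$, and $\Phi=(y_1-\tau_1u^2)/\psi$ in the flat chart. Rescaling $u$ and $v$ gives $M_3$. ∎

Conversely, $M_3$ with denominator $(y_1+\epsilon u^2)^2$ is locally homogeneous. It has the Killing fields $\partial_v$, $\partial_{y_j}$ for $j\ge2$, and
$$\partial_u-2\epsilon u\,\partial_{y_1}+2\epsilon y_1\partial_v,\qquad u\,\partial_u+3v\,\partial_v+2\sum_j y_j\partial_{y_j}.$$

**Proposition 4.4.** *If $N_q$ is not locally constant, then $M$ is locally homothetic to a model $M_6(\xi,r)$.*

*Proof.* **Step 1: determination of $\mathfrak l$ and $\Phi$.** Suppose that $\mathfrak l$ contains a nonzero nilpotent element or a non-scalar hyperbolic element. Such an element has a lift with $B=0$, and it moves all but at most two lines of $Q$. By (6), $N_q$ would be locally constant.

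So every element of $\mathfrak l$ is the sum of a scalar and an elliptic element. As $\dim\mathfrak l\ge2$, we get $\mathfrak l=\mathbb R\,\mathrm{Id}\oplus\mathbb RJ$ with $J^2=-\mathrm{Id}$. In particular $\mathfrak a=\mathfrak r\oplus\mathfrak n_0$, and $\dim N_q=c$ for all $q\ne0$.

By (6), the algebra $\mathfrak a$ preserves the function $|P_qy|$. Its value on $M$ is nonzero, by transversality. So, up to a homothety,
$$\Phi=|P_qy|.$$
We choose the basis of $Q$ so that $J$ is the standard rotation, and we write $\theta$ for the point $(\cos\theta,\sin\theta)$. Fix an element $(J,B,0,0)\in\mathfrak r$.

**Step 2: polynomial sections.** The space $N_q$ is the kernel of the pencil $E\to W^*$, $y\mapsto(w\mapsto\langle y,wq\rangle)$, which is linear in $q$. Kronecker's canonical form [11, Ch. XII] provides homogeneous polynomial solutions $\zeta_1,\dots,\zeta_c:Q\to E$ with two properties:

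- they form a basis of the module of polynomial solutions;
- their coefficients, taken all together, are linearly independent in $E$.

Let $d$ be the least of their degrees, and let $Z$ be the space of homogeneous solutions of degree $d$. It is spanned by the $\zeta_i$ of degree $d$. Evaluation $Z\to N_q$ is injective and $\mathfrak k$-equivariant, so it is bijective by irreducibility. Hence all the $\zeta_i$ have degree $d$. Also $d\ge1$, because $N_q$ is not constant.

**Step 3: the division algebra.** Give $Z$ the scalar product $(\zeta,\zeta')=\langle\zeta(0),\zeta'(0)\rangle$, and define $h(\theta,\theta')\in\mathrm{End}(Z)$ by
$$\langle\zeta(\theta),\zeta'(\theta')\rangle=\big(\zeta,h(\theta,\theta')\zeta'\big).$$
These operators commute with $\mathfrak k$, and $h(\theta,\theta')^*=h(\theta',\theta)$. By the theorems of Schur and Frobenius, they generate an algebra $\mathbb F\cong\mathbb R$, $\mathbb C$ or $\mathbb H$. Its symmetric elements are real scalars, so the adjoint is the usual conjugation. An orthonormal basis identifies $Z$ with the space $\mathbb F^r$ of rows, on which $\mathbb F$ acts from the left.

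By (6), the formula $e^{tB}\zeta(\theta)=(R_t\zeta)(\theta+t)$ defines a one-parameter group $R_t$ on $Z$. Since $e^{tB}$ is orthogonal,
$$h(\theta,\theta')=R_t^*\,h(\theta+t,\theta'+t)\,R_t .$$
The operator $h(\theta,\theta)$ is a positive scalar $\psi(\theta)$, with $\psi(0)=1$. The last identity gives $\psi(\theta+t)=\psi(\theta)\psi(t)$. As $\psi$ is periodic, $\psi=1$, and $R_t$ is orthogonal.

Conjugation by $R_t$ is therefore a one-parameter group of automorphisms of $\mathbb F$. Such a group is conjugation by $e^{t\beta}$ for an imaginary $\beta$. This proves (1).

**Step 4: the curve.** Write
$$h(\theta,\theta')=\sum_{j,k}h_{jk}\cos^{d-j}\theta\,\sin^j\theta\,\cos^{d-k}\theta'\,\sin^k\theta'.$$
The Hermitian matrix $(h_{jk})$ is positive definite, by the independence of the coefficients in Step 2. So $h_{jk}=\xi_j^*\xi_k$ for a basis $(\xi_j)$ of $\mathbb F^{d+1}$, and the corresponding curve $\xi$ is admissible.

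Send the $j$-th coefficient of $z\in Z=\mathbb F^r$ to the matrix $\xi_jz$. This defines an isometry from the span of all coefficients onto $\mathrm{Mat}_{(d+1)\times r}(\mathbb F)$, and it maps $N_\theta$ to $\xi(\theta)\mathbb F^r$. Let $E_0$ be the orthogonal complement of that span. Then $|P_\theta y|=|\xi(\theta)^*Y|$, and (5) gives the metric (2). ∎

### 4.4. The family $M_6$

Given an admissible curve $\xi$, put $\xi(q)=\sum_j\xi_jq_1^{d-j}q_2^j$ and $N_q=\xi(q)\mathbb F^r$. The model $M_6(\xi,r)$ is the hypersurface $\{|P_qy|=1\}$ of $C$.

**Proposition 4.5.** *The model $M_6(\xi,r)$ is locally homogeneous.*

*Proof.* By (1), the vectors $\xi(\theta+t)e^{t\beta}$ have the same Hermitian products as the vectors $\xi(\theta)$. The latter span $\mathbb F^{d+1}$. So there is a skew-Hermitian matrix $A$ with $e^{tA}\xi(\theta)=\xi(\theta+t)e^{t\beta}$. The following elements preserve $|P_qy|$:

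- the center $\mathfrak z$;
- $(\mathrm{Id},0,0,0)$ and $(J,A,0,0)$, where $A$ acts on $Y$ from the left;
- the skew-Hermitian $r\times r$ matrices, acting on $Y$ from the right;
- the maps $w\in\mathrm{Hom}(Q,E)$ with $wq\perp N_q$ for all $q$.

The second type moves $q$ in every direction, and the third is transitive on the spheres of $N_q$ when $c\ge2$.

For the fourth, let $(\xi^j)$ be the dual basis, so that $\xi_j^*\xi^k=\delta_{jk}$. This type contains $\mathrm{Hom}(Q,E_0)$ and the maps
$$q\mapsto(q_2\xi^{j-1}-q_1\xi^j)z,\qquad 1\le j\le d,\quad z\in\mathbb F^r.$$
For $q\neq0$ the $d$ vectors $q_2\xi^{j-1}-q_1\xi^j$ are independent, so the values of these maps span $N_q^\perp$. Hence the elements listed span the tangent space. ∎

This completes the proof of part 1 of Theorem 1.1.

**Proposition 4.6.** *Parts 2 and 3 of Theorem 1.1 hold.*

*Proof.* Let $\eta$ be the flat metric. The Schouten operator of $\Phi^{-2}\eta$ is
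$$\mathcal S=\Phi\,\mathrm{Hess}_\eta\Phi-\tfrac12\eta(d\Phi,d\Phi)\,\mathrm{Id}.$$
It is diagonalizable for $M_1$, and its Jordan blocks have size at most two for $M_3$. For $M_2$ it equals $-\kappa\,du\otimes\partial_v$.

For $M_6$, use the flat chart. There $\Phi=|P_qy|$ and $\eta(d\Phi,d\Phi)=1$. Put $\nu=P_qy/\Phi$, and let $\Pi$ be the projection onto $N_q\cap\nu^\perp$. The operator $H=\mathcal S+\frac12\mathrm{Id}$ satisfies
$$H\partial_v=0,\qquad Hy'=\Pi y'+\Phi\langle\nu_u,y'\rangle\partial_v\quad(y'\in E),\qquad H\partial_u=\Phi\nu_u+\Phi\Phi_{uu}\partial_v.$$
Therefore
$$H^2(H-\mathrm{Id})=-\Phi^2|\nu_u^\perp|^2\,du\otimes\partial_v,$$
where $\nu_u^\perp$ is the component of $\nu_u$ in $N_q^\perp$. This component is nonzero, because $\xi(\theta)$ and its derivative are independent over $\mathbb F$. So $\mathcal S$ has a Jordan block of size three, with eigenvalue $-\frac12$.

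The same formula shows that $\mathcal S$ determines the line $\mathbb R\partial_v=\mathfrak zx$. As $x$ varies, these lines span $U$. Hence the Killing algebra of $M_6$ preserves $U$, whereas those of $M_4$ and $M_5$ are irreducible. This proves part 2.

A local homothety between two models $M_6$ must preserve the eigenvalue $-\frac12$, so it is an isometry. It is induced by an element of $O(V)$ preserving $U$, which acts by
$$(y,q)\mapsto(Ry+wq,\,gq),\qquad R\in O(E),\quad g\in GL(Q).$$
It maps pieces of the cylinders $|P_qy|=1$ to pieces of the corresponding cylinders of the second model. Comparing the kernels of their second fundamental forms gives $RN_q=N'_{gq}$. This holds on an open set, and so for all $q\ne0$ by analyticity.

The polynomial sections of $N_q$ are the maps $\xi(q)z(q)$ with $z$ polynomial, since $q_1^d$ and $q_2^d$ are coprime. Hence $d=d'$, and $R\big(\xi(q)z\big)=\xi'(gq)\Lambda z$ for a real isomorphism $\Lambda$. Taking norms gives $|q|^d|z|=|gq|^d|\Lambda z|$. After a rescaling, $g$ and $\Lambda$ are orthogonal, and then
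$$h'(\epsilon\theta+\theta_0,\epsilon\theta'+\theta_0)=\Lambda\,h(\theta,\theta')\,\Lambda^{-1}.$$
Conjugation by $\Lambda$ is thus an isomorphism $\mathbb F\to\mathbb F'$. It follows that $r=r'$, and (1) removes $\theta_0$.

Conversely, suppose that $h'(\theta,\theta')=\sigma(h(\epsilon\theta,\epsilon\theta'))$. Then $\xi'(\theta)$ and $\sigma(\xi(\epsilon\theta))$ differ by a constant unitary matrix. Together with $(\theta,v)\mapsto(\epsilon\theta,\epsilon v)$, this gives an isometry. ∎

It remains to list the admissible curves. Put $\mu_j=2j-d$. Passing to exponentials, we can write
$$h(\theta,\theta')=\sum_{j,k=0}^de^{-i\mu_j\theta}\,g_{jk}\,e^{i\mu_k\theta'}.$$
The matrix $(g_{jk})$ is Hermitian and positive definite. Its entries are complex if $\mathbb F=\mathbb R$ or $\mathbb C$, and quaternionic if $\mathbb F=\mathbb H$.

**Proposition 4.7.** *Up to an automorphism of $\mathbb F$, the admissible curves are those for which the numbers $a_j=g_{jj}>0$ have sum $1$ and the following holds.*

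- *For $\mathbb F=\mathbb R$: the matrix is diagonal and $a_j=a_{d-j}$ for all $j$.*
- *For $\mathbb F=\mathbb C$: the matrix is diagonal and $a_j\ne a_{d-j}$ for some $j$.*
- *For $\mathbb F=\mathbb H$: the values of $h$ do not all commute, and there is an integer $s$ such that each off-diagonal entry $g_{jk}$ lies in $\mathbb C\mathbf j$ and vanishes unless $j+k=s$.*

*Proof.* We may assume $\beta=i\tau$. Write $g_{jk}=g'_{jk}+g''_{jk}\mathbf j$ with $g'_{jk},g''_{jk}\in\mathbb C$. Then (1) is equivalent to
$$(\mu_j-\mu_k)g'_{jk}=0,\qquad(\mu_j+\mu_k+2\tau)g''_{jk}=0.$$
These equations give the stated shape, and then $h(0,0)=\sum a_j$. For a diagonal matrix, $h$ is real exactly when $a_j=a_{d-j}$ for all $j$. ∎

By Theorem 1.1, the sequence $(a_j)$ up to reversal is a complete invariant in the real and complex cases, once $n$ and $r$ are fixed. The quaternionic case occurs, for instance, when $d=2$ and $g_{01}\neq0$.

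## 5. Lie groups of constant curvature: proof of Theorem 1.2

Let $V'$ be $\mathbb R^{1,n}$ if $k=1$ and $\mathbb R^{2,n-1}$ if $k=-1$. Put $\Sigma=\{x\in V':\langle x,x\rangle=k\}$. The developing map identifies the Lie algebra $\mathfrak g$ of the group with a subalgebra of $\mathfrak{so}(V')$, in such a way that $X\mapsto Xx$ is a linear isometry from $\mathfrak g$ onto $T_x\Sigma$.

Conversely, every $n$-dimensional subalgebra with an open orbit gives a left-invariant metric of curvature $k$. Moving $x$ along its orbit does not change the isomorphism class of the metric Lie algebra.

The algebra $\mathfrak g$ preserves no proper nonzero nondegenerate subspace, since this would give a nonconstant invariant function on $\Sigma$. It is not irreducible either. Indeed, in Theorem 2.1 the group $S^1\cdot SO_0(1,\frac{n-1}2)$ has the nonconstant invariant $|x\cdot x|^2$, and none of the other groups has dimension $n\ge4$. Taking the radical of an invariant subspace, we see that $\mathfrak g$ preserves a null line or a null plane.

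### 5.1. An invariant null line

**Proposition 5.1.** *If $\mathfrak g$ preserves a null line $\mathbb Re$, then it is of type $\mathfrak g_1$, $\mathfrak g_2$ or $\mathfrak g_3$, and the metric is incomplete. All these models have curvature $k$.*

*Proof.* **Step 1: reduction to a flat ideal.** The open orbit lies in $\Sigma\cap\{\langle e,x\rangle>0\}$, for a suitable sign of $e$. This is a proper subset of $\Sigma$, so the metric is incomplete. The subset is the half-space $L\times(0,\infty)$ with the metric $\tau^{-2}(\eta_L-k\,d\tau^2)$. Here $L$ is Euclidean if $k=1$ and Lorentzian if $k=-1$. The stabilizer of $\mathbb Re$ acts by similarities of $L$, multiplying $\tau$ by their ratio.

Take $x=(0,1)$. The elements of $\mathfrak g$ acting isometrically on $L$ form an ideal $\mathfrak h$ of codimension one. It has an open orbit in $L\times\{1\}$, so it is flat. The element $D\in\mathfrak g$ with $Dx=\partial_\tau$ is orthogonal to $\mathfrak h$ and satisfies $\langle D,D\rangle=-k$. It fixes $0\in L$, so it acts on $\mathfrak h\cong L$ by a derivation
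$$\delta=\mathrm{Id}+S,\qquad S\in\mathfrak{so}(\mathfrak h).$$
Conversely, any such pair $(\mathfrak h,\delta)$ gives the metric $-k\,dt^2+e^{2t}g_{\mathfrak h}$ with $g_{\mathfrak h}$ flat. This metric has curvature $k$.

**Step 2: weights.** We use an eigenvalue argument of the kind found in [2]. Let $\mathrm L_X\in\mathfrak{so}(\mathfrak h)$ be left multiplication by $X$ for the Levi-Civita product of $\mathfrak h$. By the Koszul formula, $\delta$ is a derivation if and only if $[S,\mathrm L_X]=\mathrm L_{\delta X}$ for all $X$. The same identity then holds for the hyperbolic parts $S_h$ and $\delta_h=\mathrm{Id}+S_h$.

If $S_h=0$, which is always the case for $k=1$, then $\mathrm L=0$ and we get $\mathfrak g_1$.

Otherwise $\mathfrak h=\mathbb Re\oplus E\oplus\mathbb Rf$, where $e,f$ are null and $\langle e,f\rangle=1$. The operator $\delta_h$ has eigenvalues $1+t$, $1$, $1-t$ on the three summands, with $t>0$. Put $B=S|_E$.

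The eigenvalues of $\mathrm{ad}_{S_h}$ on $\mathfrak{so}(\mathfrak h)$ are $0$ and $\pm t$. The eigenspace of $t$ consists of the null rotations
$$\mathrm N_b:\quad e\mapsto0,\quad y\mapsto\langle b,y\rangle e,\quad f\mapsto-b\qquad(b\in E).$$
Hence $\mathrm L_e=0$. Moreover $\mathrm L=0$, giving $\mathfrak g_1$ again, unless $t=\frac12$ or $t=1$.

**Step 3: the two resonant values.** If $t=\frac12$, then $\mathrm L_f=\mathrm N_b$ for some $b$, and $\mathrm L_y=0$ for $y\in E$. This product is flat, and $\delta$ is a derivation if and only if $Bb=0$. We get $\mathfrak g_2$.

If $t=1$, then $\mathrm L_y=\mathrm N_{Ay}$ for some $A\in\mathrm{End}(E)$. The operator $\mathrm L_f$ acts by $\lambda$, $F$, $-\lambda$ on the three summands, with $F\in\mathfrak{so}(E)$. Since $[\mathrm L_f,\mathrm N_b]=\mathrm N_{(F+\lambda)b}$ and $[f,y]=(F+A)y$, flatness is equivalent to
$$[F,A]=A^2-\lambda A.$$
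By Lemma 2.3, this means $[F,A]=0$ and $A^2=\lambda A$. Finally, $\delta$ is a derivation if and only if $B$ commutes with $A$ and $F$. We get $\mathfrak g_3$. ∎

### 5.2. An invariant null plane

**Proposition 5.2.** *If $\mathfrak g$ preserves no null line, then it is of type $\mathfrak g_4$. All models $\mathfrak g_4$ are complete and have curvature $-1$. They exist exactly for odd $n$.*

*Proof.* Here $k=-1$, and $\mathfrak g$ preserves a null plane. We use the notation of Subsection 2.3 for $V'$, with $m=n-3\ge1$. The quadric $\Sigma$ fibers over $E\times(Q\setminus0)$, with the orbits of $\mathfrak z$ as fibers. Thus $\mathfrak lq=Q$, and the stabilizer of $q$ moves $y$ in every direction. As $\mathfrak l$ preserves no line, either $\mathfrak l\supset\mathfrak{sl}(Q)$ or $\mathfrak l=\mathbb R\,\mathrm{Id}\oplus\mathbb RJ$.

In the first case, lift $\mathfrak{sl}(Q)$ to $\mathfrak g$ by Levi's theorem and choose an invariant splitting of $V'$. Decomposing $\mathfrak g$ as an $\mathfrak{sl}(Q)$-module gives
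$$\mathfrak g=\big(\mathfrak g\cap(\mathfrak{gl}(Q)\oplus\mathfrak{so}(E)\oplus\mathfrak z)\big)\oplus(E_1\otimes Q^*).$$
All the rotations $B$ preserve $E_1$, so they are tangent to the spheres of $E_1^\perp$. This forces $E_1=E$. Then $\dim\mathfrak g\ge3+2m>n$, a contradiction.

In the second case, let $D_0\in\mathfrak g$ be a lift of $\mathrm{Id}$. Split $V'$ according to the real parts of its eigenvalues. Then $D_0=(\mathrm{Id},B_0,0,0)$. The eigenvalues of $\mathrm{ad}_{D_0}$ have real parts $0,-1,-2$, which gives
$$\mathfrak g=\mathfrak g_0\oplus W\oplus(\mathfrak g\cap\mathfrak z),\qquad\mathfrak g_0\subset\mathfrak{gl}(Q)\oplus\mathfrak{so}(E).$$
The rotations in $\mathfrak g\cap\mathfrak{so}(E)$ preserve $Wq$, so $Wq=E$ as before. By Lemma 2.2, $[W,W]\ne0$, and hence $\mathfrak z\subset\mathfrak g$. Counting dimensions gives $\dim W=m$ and $\dim\mathfrak g_0=2$.

Thus $\mathfrak g_0$ is spanned by $D_0$ and an element $f=(J,F,0,0)$, with $[B_0,F]=0$. Take $\varepsilon_1=q$ and $\varepsilon_2=J\varepsilon_1$. Then $W$ consists of the maps $w_y$, for $y\in E$, given by
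$$w_y\varepsilon_1=y,\qquad w_y\varepsilon_2=-Ay,$$
for some $A\in\mathrm{End}(E)$. By (4), the invariance of $W$ under $D_0$ and $f$ is equivalent to
$$[B_0,A]=0,\qquad[F,A]=A^2+\mathrm{Id}.$$

Conversely, any such data define an $n$-dimensional subalgebra. Its group is transitive on $Q\setminus0$ and on the fiber over $\varepsilon_1$, hence on $\Sigma$. So the metric is complete, and we may take $x=(-\frac12q_1,0,\varepsilon_1)$.

Put $D=-D_0$, $B=-B_0$ and $e=(0,0,0,1)$. Then
$$Dx=(-\tfrac12q_1,0,-\varepsilon_1),\quad fx=(-\tfrac12q_2,0,\varepsilon_2),\quad ex=(q_2,0,0),\quad w_yx=(0,y,0).$$
Together with (4), this gives the metric and the brackets of $\mathfrak g_4$.

By Lemma 2.3 the eigenvalues of $A$ are $\pm i$, so $m$ is even and $n$ is odd. For even $m$, a solution is given by $F=B=0$ and any $A$ with $A^2=-\mathrm{Id}$. ∎

The four models are solvable by inspection. This completes the proof of Theorem 1.2.

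## 6. The Kundt property and low dimensions

A Lorentzian manifold is *Kundt* if it has a geodesic null congruence without expansion, shear or twist. Flat Lorentzian Lie groups have this property [5]. Here is the analogue for our class.

**Corollary 6.1.** *A locally homogeneous conformally flat Lorentzian manifold of dimension $n\ge3$ is locally symmetric, or locally Kundt, or locally homothetic to $M_4$ or $M_5$.*

*Proof.* The models $M_1$ are symmetric. On $M_2$, $M_3$ and $M_6$, the field $\partial_v$ is a null Killing field orthogonal to the level sets of $u$ (or $\theta$). Such a field generates a Kundt congruence. ∎

The family $M_6$ requires $r(d+1)\dim_{\mathbb R}\mathbb F\le n-2$. So it is absent for $n=3$, and it has a single member for $n=4$. Continuous parameters first appear for $n=5$, with
$$\xi(\theta)=(\cos\alpha,\ \sin\alpha\cos2\theta,\ \sin\alpha\sin2\theta),\qquad0<\alpha<\pi/2.$$

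**Corollary 6.2.** *For every $n\ge5$ there is a family of pairwise non-homothetic conformally flat solvable Lorentzian Lie groups of dimension $n$, depending on $\lfloor(n-3)/2\rfloor$ parameters.*

*Proof.* Take $\mathbb F=\mathbb R$, $r=1$, $E_0=0$ and $d=n-3$. The condition $\xi(q)^*wq=0$ imposes $d+2$ independent equations on the $2d+2$ entries of $w$. So the Killing fields of Proposition 4.5 span a solvable algebra of dimension $1+2+d=n$, with an open orbit. Proposition 4.7 leaves $\lfloor d/2\rfloor$ free parameters, and Theorem 1.1 distinguishes them. ∎

## 7. Conclusion

The Riemannian list is finite in each dimension and consists of symmetric spaces. The Lorentzian list contains, besides the plane waves, continuous families of non-symmetric metrics. All of these come from an invariant null plane and a rational curve of subspaces in its Euclidean screen.

Theorem 1.1 is a local classification of metrics. We have not listed the simply transitive groups of every model. For nonzero constant curvature this is done by Theorem 1.2, whose parameters are exhaustive but are not reduced to normal form. Both proofs rely on the screen being Euclidean, and higher index remains open.

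## 8. The tables

In Table 1, $y\in\mathbb R^{n-2}$ and the space forms have curvature $\pm1$. The factors $dS_1$ and $AdS_1$ denote a timelike line. The models $M_2$ are homogeneous plane waves [4], and the models $M_3$ are Siklos waves [16].

| Name | Model | Parameters |
|---|---|---|
| $M_1$ | Minkowski space, $dS_j\times H^{n-j}$, $AdS_j\times S^{n-j}$ | $1\le j\le n$ |
| $M_2$ | $2\,du\,dv+\kappa(u)\lvert y\rvert^2du^2+\lvert dy\rvert^2$ | $\kappa=\pm1$, or $\kappa=\kappa_0/u^2$ with $\kappa_0\ne0$ |
| $M_3$ | $(2\,du\,dv+\lvert dy\rvert^2)/(y_1+\epsilon u^2)^2$ on $y_1+\epsilon u^2>0$ | $\epsilon=\pm1$ |
| $M_4$ | $\{x\in\mathbb C^{1,n/2}:x\cdot\bar x=0,\ \lvert x\cdot x\rvert=1\}$, with the induced metric | $n\ge4$ even |
| $M_5$ | real binary quartics with $I_2=0$ and $I_3=1$, with the metric induced by $I_2$ | $n=3$ |
| $M_6$ | the metric (2) | $\xi$ admissible, $r\ge1$, $r(d+1)\dim_{\mathbb R}\mathbb F\le n-2$ |

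**Table 1.** Locally homogeneous conformally flat Lorentzian manifolds.

In Table 2, the model $\mathfrak g_1=\mathbb RD\oplus L$ is an orthogonal sum with $\langle D,D\rangle=-k$. The space $L$ is Euclidean if $k=1$ and Lorentzian if $k=-1$. This is the family of [6] that extends the examples of [3, 15].

The other three models have $k=-1$ and are orthogonal sums $\mathbb RD\oplus E\oplus\mathrm{span}\{e,f\}$. Here $E$ is Euclidean, $\langle D,D\rangle=\langle e,f\rangle=1$ and $\langle e,e\rangle=0$. Moreover $y,y'\in E$, $B,F\in\mathfrak{so}(E)$ and $A\in\mathrm{End}(E)$.

| Name | Nonzero brackets | Conditions |
|---|---|---|
| $\mathfrak g_1$ | $[D,X]=X+SX$ for $X\in L$ | $S\in\mathfrak{so}(L)$ |
| $\mathfrak g_2$ | $[D,e]=\frac32e$, $[D,y]=y+By$, $[D,f]=\frac12f$, $[f,y]=\langle b,y\rangle e$ | $\langle f,f\rangle=0$; $b\in E$, $Bb=0$ |
| $\mathfrak g_3$ | $[D,e]=2e$, $[D,y]=y+By$, $[f,e]=\lambda e$, $[f,y]=(F+A)y$, $[y,y']=\langle(A-A^*)y,y'\rangle e$ | $\langle f,f\rangle=0$; $A^2=\lambda A$; $A,B,F$ commute |
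| $\mathfrak g_4$ | $[D,e]=2e$, $[D,y]=y+By$, $[f,y]=(F+A)y$, $[y,y']=\langle(A-A^*)y,y'\rangle e$ | $\langle f,f\rangle=-1$; $[F,A]=A^2+\mathrm{Id}$; $[B,A]=[B,F]=0$ |

**Table 2.** Lorentzian Lie algebras of dimension $n\ge4$ and constant curvature $k=\pm1$.
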